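# Cycle systems without parallel classes, and sharp bounds on partial parallel classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge4$ and every multiple $v>k$ of $k$, there is a $k$-cycle system of order $v$ with no parallel class. This was previously known only for even $k$. We also study the number of vertex-disjoint cycles that every $k$-cycle system of order $v$ must contain. For $k=4$, for $k=6$, and for $k=2q+2$ with $q$ an odd prime power, this number is $(2+o(1))\,v/(k(k-2))$.

## 1. Introduction

A $CS(v,k)$ is a decomposition into $k$-cycles of $K_v$ if $v$ is odd, and of $K_v-I$ if $v$ is even, where $I$ is a 1-factor. It exists exactly when $v\ge k$ and $k\mid v\lfloor (v-1)/2\rfloor$ [1, 12]. Such orders $v$ are *admissible*. A *parallel class* is a set of cycles of the system that partitions the vertices. A system with no parallel class is *unparalleled*.

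Let $\nu(\mathcal C)$ be the largest number of vertex-disjoint cycles in a system $\mathcal C$. Let $\mu(v,k)$ be the minimum of $\nu(\mathcal C)$ over all $CS(v,k)$.

### Previous results

Danziger, Mendelsohn and Traetta [6] proved that for even $k\ge4$ and $k\mid v$, an unparalleled $CS(v,k)$ exists if and only if $v>k$. This gives $\mu(v,k)\le v/k-1$. They left odd $k$ open. For $k=3$, Bryant and Horsley [3] found an infinite family of unparalleled systems. I know of no earlier result for odd $k\ge5$.

In the other direction, Füredi's theorem [8] gives $\mu(v,k)\ge v/(k^2-k+1)$. More follows from the proof of the Alon–Kim conjecture in the recent preprint [11]. Put $s=\lfloor k/2\rfloor$. Any $s+1$ vertices lie in at most $\binom{s+1}2$ cycles, so random sparsification and [11] give

$$\mu(v,k)\ge(1-o(1))\frac{v}{k(s-1+1/s)}.\tag{1}$$

### New results

**Theorem 1.** Let $k\ge4$ and $k\mid v$. An unparalleled $CS(v,k)$ exists if and only if $v>k$.

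**Theorem 2.** Fix $k\ge4$ and let $v\to\infty$ through admissible orders.

**(a)** $\displaystyle \mu(v,k)\ge(1-o(1))\frac{v}{k\lfloor (k-1)/2\rfloor}$.

**(b)** $\mu(v,k)\le v/(2g)+O(v^{2/3})$ in each of these cases:

- (i) $g$ is odd and $3\le g\le k-2$;
- (ii) $g=k=6$;
- (iii) $g=q(q+1)$ with $q$ an odd prime power, and $k=2q+2$ or $k\ge 2q+5$.

For every even $k$, part (a) improves (1) by replacing $s-1+1/s$ with $s-1$. For odd $k$, part (a) is weaker than (1), and is included only because the same proof covers it. We do not use [11].

**Corollary 3.**

1. If $k\in\{4,6\}$, or $k=2q+2$ with $q$ an odd prime power, then
$$\mu(v,k)=\Big(\frac{2}{k(k-2)}+o(1)\Big)v.$$
2. Every $CS(v,4)$ has disjoint cycles covering $v-o(v)$ vertices. For each $k\ge5$ and all large admissible $v$, there is a $CS(v,k)$ in which every set of disjoint cycles misses $\Omega(v)$ vertices.
3. The lower and upper limits of $k\mu(v,k)/v$ as $v\to\infty$ are both $(2+o(1))/k$ as $k\to\infty$.

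*Proof.* Part 1 follows from (a), (ii), (iii) and $\mu\le v/k$. For part 2 with $k\ge5$, use (ii) if $k=6$. Otherwise use the largest odd $g\le k-2$, which satisfies $2g>k$. For part 3, use (a) and (iii) with a prime $q=(1-o(1))k/2$. ∎

The conjecture for $k=3$ discussed in [3] is not settled here.

### Tools

Besides classical theorems of Brooks, König and Edmonds [7], we use three results.

**(A) Bryant, Horsley and Pettersson [4].** The graph $K_n$ ($n$ odd) or $K_n-I$ ($n$ even) decomposes into cycles of any prescribed lengths in $[3,n]$ whose sum is its number of edges.

**(B) Barber, Kühn, Lo and Osthus [2].** For every graph $F$ with an edge there is $c>0$ with the following property. A graph $G$ of sufficiently large order $n$ and minimum degree at least $(1-c)n$ decomposes into copies of $F$, provided $e(F)\mid e(G)$ and the gcd of the degrees of $F$ divides every degree of $G$.

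**(C) Kahn [10].** For all $k$ and $\varepsilon>0$ there is $\eta>0$ with the following property. Let $f$ be a fractional matching of a hypergraph whose edges have size at most $k$. If the edges containing any two given vertices have total weight at most $\eta$, then there is a matching of size at least $(1-\varepsilon)\sum_e f(e)$.

We write $G[m]$ for the graph obtained from $G$ by replacing each vertex with $m$ independent vertices and each edge with $K_{m,m}$.

In Theorem 1, necessity is trivial and the even case is [6]. Sections 2 and 3 treat odd $k$.

## 2. Theorem 1 for odd $k\ge7$

In this section $k=2t+1$ with $t\ge3$. We attach new vertices along long cycles supplied by (A), in the spirit of [9], while controlling parities.

**Lemma 4.** Let $H$ be a cycle of even length $n\ge2k$, and let $X=\{a_j,b_j:1\le j\le t\}$ be disjoint from $H$. Then $H\cup K_{X,V(H)}$ decomposes into $n$ cycles
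$$(y_0,c_1,y_1,c_2,\dots,c_t,y_t),\qquad y_j\in V(H),\quad c_j\in\{a_j,b_j\},$$
at most one of which meets $T=\{a_1,a_2,a_3\}$ in an odd number of vertices. This exceptional cycle, if present, can be made to contain any prescribed vertex of $H$. Each of the four values of $(c_1,c_2)$ occurs at least $t$ times.

*Proof.* For $i\in\mathbb Z_n$ and $0\le j<t$, put $y_j(i)=i+j$ for even $i$ and $y_j(i)=i-j$ for odd $i$. Put $y_t(i)=\sigma(i)$, where $\sigma$ is defined as follows.

- If $t$ is odd, $\sigma(i)=i-1$ for even $i$ and $\sigma(i)=i+3$ for odd $i$.
- If $t$ is even, first send even $i$ to $i-2$ and odd $i$ to $i+2$. Then exchange the images of $0$ and $-3$.

In both cases $\sigma$ is an $n$-cycle, so we may take the edges of $H$ to be $\{i,\sigma(i)\}$. Each $y_j$ is a permutation of $\mathbb Z_n$, and $y_0(i),\dots,y_t(i)$ are distinct.

Let $G_j$ be the 2-regular multigraph with edges $e_j(i)=\{y_{j-1}(i),y_j(i)\}$. For $j<t$ it is a doubled perfect matching, since $e_j(i)$ and $e_j(i+2j-1)$ are parallel for even $i$. For odd $t$, the graph $G_t$ is bipartite by parity. For even $t$, before the exchange $G_t$ doubles the matching $\{\{y,y+t+1\}:y\text{ even}\}$, and the exchange turns two digons into a 4-cycle.

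Thus each $G_j$ has a proper edge-colouring with $a_j,b_j$. Taking $c_j$ in the $i$th cycle to be the colour of $e_j(i)$ gives a decomposition.

For even $i$, exchanging the colours on a digon of $G_1$ changes the parity on $T$ of exactly the cycles $i$ and $i+1$. A digon of $G_2$ does the same for $i$ and $i+3$. These pairs form a connected graph on $\mathbb Z_n$. Working inwards along a spanning tree, we make all cycles but at most one even on $T$. Rotating $H$ places the exception as required.

Each vertex of $X$ lies in $n/2$ cycles. Hence $(a_1,a_2)$ and $(b_1,b_2)$ occur equally often, as do $(a_1,b_2)$ and $(b_1,a_2)$. With at most one exception, the last two patterns occur exactly in the $n/2$ cycles through $a_3$. So each pattern occurs at least $(n-2)/4\ge t$ times. ∎

We use Walecki's decomposition of the complete graph on $\mathbb Z_{2t}\cup\{\infty\}$ into the cycles
$$D_i=(\infty,i,i+1,i-1,i+2,i-2,\dots,i+t),\qquad 0\le i<t.$$
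The edges of $D_i$ inside $\mathbb Z_{2t}$ are those with sum $2i$ or $2i+1$.

### Odd $v$

Put $n=v-k$, a positive multiple of $2k$. By (A), $K_{n+1}$ decomposes into an $n$-cycle $H$ and $k$-cycles. Call the vertex missed by $H$ by the name $\infty$, and apply Lemma 4 with a new set $X$. Only the complete graph on $X\cup\{\infty\}$ remains uncovered.

Let $C_0$ be the exceptional cycle, or any cycle from the lemma if there is no exception. Let $r'$ and $p$ be its vertices $c_1$ and $c_2$, and write $\{a_1,b_1\}=\{r,r'\}$. Choose distinct cycles $C_1,\dots,C_{t-1}$ with $(c_1,c_2)=(r,p)$. Each omits $t-1$ vertices of $X\setminus\{r'\}$, so we can choose distinct vertices $q_i\in X\setminus\{r'\}$ with $q_i\notin C_i$. Identify $X$ with $\mathbb Z_{2t}$ so that
$$p=0,\qquad r=1,\qquad r'=-1,\qquad q_i=2i.$$
Add the cycles $D_i$, and make the following exchanges.

- For $i\ge1$, the cycle $D_i$ contains the path $0,2i,1$, and $C_i$ contains a path $0,y,1$ with $y\in V(H)$. Exchange the middle vertices.
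- The cycle $D_0$ contains the path $0,1,-1$, and $C_0$ contains a path $0,y,-1$ with $y\in V(H)$. Exchange the middle vertices.

The result is a $CS(v,k)$ whose cycles meet $X$ in $0$, $t$, $t+1$ or $2t-1$ vertices. A parallel class would have to cover $X$ with two cycles, each meeting it in $t$ vertices. All such cycles are even on the 3-set $T$, so there is no parallel class.

### Even $v$

We first construct a $CS(2k,k)$ on $(\mathbb Z_{2t}\cup\{\infty\})\times\mathbb F_2$. Put $p=t$ for odd $t$ and $p=3$ for even $t$. Let
$$R_1=\{0,1,t+1\},\qquad R_2=\{p,2,t+2\}.$$

Each $D_i$ has a proper 3-colouring in which $R_1$ and $R_2$ both receive all three colours. Indeed, the edges of $D_i$ between $R_1$ and $R_2$ contain no $K_{1,3}$ or $K_{2,2}$. By Hall's theorem, $R_1$ can be matched to $R_2$ by non-edges. Give each matched pair its own colour and extend greedily.

For odd $t$ we use a particular colouring of $D_0$, with classes
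$$\{0,t\},\qquad \{\infty,1,\dots,t-1\},\qquad\{t+1,\dots,2t-1\}.$$

Regard the colours as the three nonzero linear functionals on $\mathbb F_2^2$, and let $f_x$ be the colour of $x$ in $D_i$. For each $z\in\mathbb F_2^2$, lift $D_i$ by $x\mapsto(x,f_x(z))$. Distinct colours are linearly independent, so these lifts decompose $K_k[2]=K_{2k}-I$. The three colours sum to zero, so every lift is even on both
$$T_1=\{(0,0),(1,0),(t+1,1)\}\quad\text{and}\quad T_2=\{(p,1),(2,0),(t+2,0)\}.$$
This settles $v=2k$.

For $0\le i<t$ put $B_i=\{i,i+t\}\times\mathbb F_2$. Define a $2t$-set $X_1$ as follows.

- For even $t$, it is a union of $t/2$ sets $B_i$, including $B_0,B_1$ and excluding $B_2,B_3$.
- For odd $t$, it is $\{(0,0),(t,0)\}$ together with $(t-1)/2$ sets $B_i$, including $B_1$ and excluding $B_0,B_2$.

Let $X_2$ be its complement in $\mathbb Z_{2t}\times\mathbb F_2$. Then $T_h\subseteq X_h$ for $h=1,2$. Every lift contains exactly one vertex $(\infty,\epsilon)$, and its two neighbours lie in the same $X_h$.

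Now let $n=v-2k$ be a positive multiple of $2k$. By (A), decompose $K_{n+2}-I$, on new vertices, into two $n$-cycles $H_1,H_2$ and $k$-cycles. Let $w_{h,0},w_{h,1}$ be the vertices missed by $H_h$. In each lift replace $(\infty,\epsilon)$ by $w_{h,\epsilon}$, where $X_h$ contains its neighbours. The lifts now cover the edges from $X_h$ to $w_{h,0}$ and $w_{h,1}$.

For $h=1,2$, apply Lemma 4 to $H_h,X_h,T_h$, placing any exceptional cycle through one fixed common vertex of $H_1$ and $H_2$. This gives a $CS(v,k)$. A parallel class must contain a cycle that is odd on $T_1$ and a cycle that is odd on $T_2$. These can only be the two exceptional cycles, which are distinct and intersect. ∎

## 3. Theorem 1 for $k=5$

**Lemma 5.** Let $U,W$ be disjoint sets of sizes $u$ and $n>0$. Suppose that either $u\in\{5,10,15\}$ and $20\mid n$, or $u=12$ and $n\equiv8\pmod{20}$. Partition $U$ into pairs and one triple ($u$ odd), or into pairs and two triples ($u$ even). Then $K_{U,W}\cup K_W$, minus a 1-factor of $W$ if $u$ is even, decomposes into pentagons that each meet $U$ in no vertex or in two vertices of one part.

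*Proof.* For a pair $\{d,e\}$, suppose we have an $(n/2)$-cycle $Z$ in $W$. Orient $Z$ cyclically, and match its edges $yz$ bijectively with the vertices $w\in W\setminus V(Z)$. The pentagons $(y,d,w,e,z)$ decompose $Z\cup K_{\{d,e\},W}$.

For a triple $\{a,b,c\}$, suppose we have a graph $H$ on $W$ with $n/4$ vertices of degree 3 and $3n/4$ leaves. Subdivide each of its $3n/4$ edges. By König's theorem and exchanges along alternating paths, the resulting bipartite graph has a proper edge-colouring that uses each of $a,b,c$ exactly $n/2$ times.

Exactly $n/4$ edges $yz$ of $H$ then have halves coloured $a$ and $b$, say $a$ at $y$. Exactly $n/4$ leaves $w$ see the colour $c$. Match these edges with these leaves and form the pentagons $(y,a,w,b,z)$. Here $w\ne y,z$, since $w$ sees only $c$. Doing the same for the other two colours decomposes $H\cup K_{\{a,b,c\},W}$.

It remains to find these graphs, edge-disjoint and with the remaining edges in $W$ decomposed into pentagons. For $n\ge20$, take each $H$ to be a perfect matching plus an $(n/4)$-cycle. For odd $u$, the matching is the 1-factor in (A). For even $u$, the two matchings come from one Hamilton cycle. The required graphs have $un/4$ edges in total. The number of remaining edges is a positive multiple of 5, so (A) applies.

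For $n=8$, take $W=\mathbb Z_8$ and omit the edges of difference 4. Let $S_i$ be the star joining $i$ to $i+1,i+2,i+3$. Use $S_0\cup S_4$, $S_1\cup S_5$, and the cycles $(2,4,3,5)$, $(6,0,7,1)$, $(2,3,6,7)$. ∎

Below we sometimes write pentagons as words. When extending a base system by Lemma 5, we take $T$ as a part, and also $\{d,e\}$ when these vertices are present.

**Case $v\equiv10\pmod{20}$.** The pentagons
$$18294,\ 19786,\ 48506,\ 59307,\ 25690,\ 37408,\ 12345,\ 13627\tag{2}$$
decompose $K_{10}-\{01,24,35,67,89\}$. All are even on $T=\{0,8,9\}$. Extension by Lemma 5 preserves this property, which excludes a parallel class.

**Case $v\equiv5\pmod{20}$, $v>5$.** Apply Lemma 5 with parts $T=\{a,b,c\}$ and $\{d,e\}$. Choose a resulting pentagon $(y,d,w',e,z')$. The vertex $y$ lies on an edge of $H$, so after renaming $a,b,c$ there is also a pentagon $(y,b,w,c,z)$. Replace these two by
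$$(w,b,e,d,c),\quad(w',d,b,c,e),\quad(y,d,a,c,z),\quad(y,b,a,e,z').$$
The new pentagons cover the same edges together with $K_U$. Every cycle is even on $T$.

**Case $v\equiv0\pmod{20}$.** In (2), replace $25690$ and $48506$ by
$$2e1d5,\ 5e3d6,\ 6e8d9,\ 9e7d0,\ 064d2,\ 4850e.$$
This is a $CS(12,5)$. Put $T=\{0,8,9\}$ and $C^*=064d2$.

**Case $v\equiv15\pmod{20}$.** In (2), replace $48506$ and $12345$ by
$$\begin{gathered}8b3c5,\ 6b0c7,\ 4c9a2,\ 0a6c1,\ 5b1a3,\ 8a7b9,\ 5d64a,\ 506e1,\\ 1d7e2,\ 2d8e3,\ 3d9e4,\ 2bedc,\ 0dbce,\ 4dac8,\ 4bae5.\end{gathered}$$
This is a $CS(15,5)$. Put $T=\{a,b,c\}$ and $C^*=5d64a$.

In the last two cases, $C^*$ is the only cycle that is odd on $T$. It contains $d$ but not $e$, and it meets every cycle that contains $e$ but not $d$. Extension to order $v$ by Lemma 5 preserves these properties. A parallel class would therefore contain $C^*$, and then could not cover $e$. This completes the proof of Theorem 1. ∎

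## 4. Proof of Theorem 2(b)

We develop the idea of intersecting traces from [6]. Fix a family of pairwise intersecting nonempty subsets, called *lines*, of a $g$-set. In a graph $F[g]$, the $g$ vertices replacing a vertex of $F$ form a *group*, and each group carries a copy of the lines. A cycle is *good* if its vertex set contains lines in two different groups. Each group can supply a line to at most one of a set of disjoint cycles.

**Lemma 6.** Let $k\ge5$. If $F[g]$ decomposes into good $k$-cycles for some graph $F$ with an edge, then $\mu(v,k)\le v/(2g)+O(v^{2/3})$.

*Proof.* We use a cover-down argument in the style of [2]. Put $n=2e(F)g$. Partition the $v$ vertices into $N$ *blocks*, each consisting of $2e(F)$ groups, and a set $R_0$ with $|R_0|<n$. For even $v$, place $I$ inside the blocks and $R_0$.

Let $R_1$ be a union of $\lceil N^{2/3}\rceil$ blocks, and put $R=R_0\cup R_1$. Assign to each other block $B$ a pair of blocks $\{B',B''\}$ in $R_1$. Choose these pairs to be distinct, with each block used $O(N^{1/3})$ times.

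Let $\Lambda$ be the complete graph on the blocks, minus the pairs inside $R_1$ and all pairs $BB'$ and $BB''$. By (B), $\Lambda[2e(F)]$ decomposes into copies of $F$. So $\Lambda[n]$ decomposes into good cycles.

Next we split the remaining edges at each block $B\not\subseteq R_1$ into paths with distinct ends in $R_1$. Write $B=\{x_i,y_i:0\le i<n/2\}$, $B'=\{r_j:j\in\mathbb Z_n\}$ and $B''=\{r'_j:j\in\mathbb Z_n\}$. Label $R_0$ by distinct elements of $\mathbb Z_n$.

1. Take the paths $r_u,x_i,u,y_i,r'_{u+i}$ for all $i$ and all $u\in R_0$. No two of them have the same pair of ends.
2. Extend each edge inside $B$ that is not in $I$ at both ends, using unused edges to distinct vertices of $B'\cup B''$. This can be done greedily, as each vertex of $B$ has at least $n+1$ such edges and needs at most $n-1$.
3. Each vertex of $B$ now has an even number of unused edges. Pair them into paths of length 2.

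There are $O(v)$ paths, and each vertex of $R_1$ is an end of $O(v^{1/3})$ of them. We close them to $k$-cycles using edge-disjoint paths in $R_1$.

If $k=5$, first close the paths from step 1 by single edges, which are distinct. Every other closing path has length at least 2. Choose these greedily, avoiding as interior vertices the $O(\sqrt v)$ vertices that already lie on more than $\sqrt v$ used edges inside $R_1$. All used degrees inside $R_1$ stay $O(\sqrt v)=o(|R_1|)$, so the process succeeds.

The uncovered graph lies on $R$. Its degrees are even and equal to $(1-o(1))|R|$, and its size is divisible by $k$. Decompose it by (B). Every cycle of the resulting system is good or meets $R$, so $\nu\le v/(2g)+|R|$. ∎

It remains to construct $F$ in each case. Primes distinguish the second of two groups.

**(i)** Let the lines be all $(g+1)/2$-subsets of $\mathbb Z_g$. With $h=(g-1)/2$, the path
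$$0,\,0',\,1,\,(-1)',\,2,\,(-2)',\dots,h,\,(-h)'$$
has $g$ edges, uses each difference once, and contains a line on each side. Translating its primed vertices preserves these properties and lets us prescribe its last vertex.

Form $F$ from $K_{g,g}$, with vertices $A_i,B_j$ for $i,j\in\mathbb Z_g$, by adding a vertex $O$. Join $O$ to every $B_j$ by an edge, and to the $A_i$ by internally disjoint paths of length $k-g-1$.

For each $(i,j)$, lift the path $A_i,\dots,O,B_j$ to $F[g]$ as follows. Start at $0$, add $j$ along each edge up to $O$, and add $i$ along the last edge. Close this lift by a path of the above form between $A_i$ and $B_j$. The resulting good $k$-cycles use each difference exactly once on each edge of $F$. Their translates under $\mathbb Z_g$ therefore decompose $F[g]$.

**(ii)** Take the group $\{a_i,b_i:i\in\mathbb Z_3\}$. The lines are the translates of $\{a_0,a_1,b_0\}$ and $\{a_0,b_1,b_2\}$. No two are complementary, so any two meet. The translates of
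$$(a_0,a_1',a_1,a_0',b_0,b_0'),\qquad(a_0,b_1',b_2,a_0',b_1,b_2')$$
are good and decompose $K_{6,6}$. Take $F=K_2$.

**(iii)** Put $s=q+1$. Let $\omega$ be a primitive element of $\mathbb F_{q^2}$, and let $\operatorname{Tr}$ be the trace to $\mathbb F_q$. On $\mathbb Z_s\times\mathbb F_q$ take the lines
$$L_z=\{(i,\operatorname{Tr}(\omega^iz)):0\le i\le q\},\qquad z\in\mathbb F_{q^2}.$$
Two functionals of the form $z\mapsto\operatorname{Tr}(\omega^iz)$ are proportional exactly when their exponents agree modulo $s$. Their kernels therefore cover $\mathbb F_{q^2}$, so any two lines meet.

Decompose $K_{s,s}$ into Hamilton cycles $H_j$ for $0\le j<s/2$, where $H_j$ has the edges $ii'$ with $i'-i\in\{2j,2j+1\}$. For each $z$, lift $H_j$ to $L_z\cup L'_{\omega^{1-2j}z}$. The exponents at adjacent vertices differ by 1 or 2 modulo $s\ge4$, so their functionals are independent. The lifts thus decompose $K_{g,g}$ into good $2s$-cycles. For $k=2s$, take $F=K_2$.

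For $k\ge2s+3$, let $F$ be a $(k-2s)$-cycle with $2s$ pendant edges at one vertex $A$. On the group $A$ define $\tau(i,a)=(i,a+1)$. Assign each $i\in\mathbb Z_s$ to two pendant edges.

On a pendant edge assigned $i$, take the decomposition above, with $A$ as the first group. In each lift of $H_j$, take the edge lying above the edge of difference $2j$ at $i$, and move its end $y\in A$ to $\tau(y)$. This permutes the edges of $K_{g,g}$. It turns each cycle into a path of length $2s$ from $y$ to $\tau(y)$ that still contains two lines. Over all pendant edges, each $y\in A$ starts exactly $g$ paths.

Properly colour the vertices of the $(k-2s)$-cycle with the three functions $x$, $y$, $x+y$ on $\mathbb Z_g^2$. The corresponding $g^2$ lifts decompose its blow-up, with $g$ lifts through each vertex. Start each lift at its vertex $y\in A$, and redirect its last edge to end at $\tau(y)$. Joining paths of the two kinds with the same ends gives the required good $k$-cycles. ∎

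## 5. A rounding lemma

From now on put $\beta=\lfloor(k-1)/2\rfloor$ and $t=\beta+1$.

Let $V$ be a finite set of *points*, and let $*$ be one extra vertex. A *piece* is a connected loopless multigraph with all degrees even and with between 2 and $t$ vertices, taken from $V\cup\{*\}$. We consider finite families of pieces, with repetitions allowed. Two pieces *conflict* if they share a point. A *matching* is a conflict-free set of pieces.

For $S\subseteq V$, let $c_P(S)$ be half the number of edges of $P$ with exactly one end in $S$. This is an integer, and it is subadditive in $S$. It is positive exactly when $P$ has vertices both inside and outside $S$. We then say that $P$ *crosses* $S$.

For weights $y\ge0$ on the pieces, put $c_y(S)=\sum_P y_Pc_P(S)$. Call $y$ *balanced* if
$$c_y(\{u\})=1\ \text{ for all }u\in V,\qquad c_y(S)\ge1\ \text{ for all }S\subseteq V\text{ of odd size}.$$
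Call $y$ *roundable* if some random matching contains each $P$ with probability exactly $y_P/\beta$. The roundable weightings form a convex set.

**Peeling.** Suppose the pieces at each point have total weight at most 1. If a point lies in between 1 and $\beta$ pieces, call a heaviest piece $P$ at that point *peelable*. Then $P$ and the pieces conflicting with it have total weight at most
$$\beta y_P+\beta(1-y_P)=\beta.$$
So in any rounding of the other pieces, $P$ can be added with probability at least $y_P/\beta$. Using an independent coin, we can reinsert it with probability exactly $y_P/\beta$.

The next proof combines Schrijver's tight-cut induction [13] with the sparsity and peeling arguments of Füredi [8] and Chan and Lau [5].

**Lemma 7.** Every balanced weighting is roundable.

*Proof.* Induct on the quantity that equals $2|V|+3$ if some piece contains $*$, and $2|V|$ otherwise. By convexity we may assume that $y$ is a vertex of the polytope of balanced weightings. Discard pieces of weight zero.

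Call an odd set *trivial* if it is a singleton, or if $*$ is unused and it is the complement of a singleton. Trivial sets impose nothing beyond the equations $c_y(\{u\})=1$.

Suppose that $c_y(S)=1$ for a nontrivial odd set $S$. Form one family by contracting $S$ to a point. Form another by contracting $(V\cup\{*\})\setminus S$ to a point. In both, delete loops and then edgeless pieces. Both weightings are balanced; in the second, an odd set containing the new point has an odd complement inside $S$.

By induction both are roundable. Each rounding contains at most one piece crossing $S$, and this piece has the same distribution in both. Couple the roundings to agree on it and take their union.

We may therefore assume there is no such $S$. As $y$ is a vertex, the vectors $(c_P(\{u\}))_{u\in V}$ are then linearly independent. So any $m$ pieces cover at least $m$ points.

Remove peelable pieces for as long as possible. It suffices to round each component $K$ of what remains. Every point of $K$ lies in at least $t$ of its pieces. By counting, $K$ has equally many points and pieces, each point lies in exactly $t$ pieces, and each piece has exactly $t$ points. Moreover, for odd $S$, subadditivity gives
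$$t\sum_{P\in K,\ V(P)\subseteq S}y_P\le |S|-c_y(S)\le|S|-1.\tag{3}$$

If $t=2$, then (3) and Edmonds' matching polytope theorem finish the proof. Let $t\ge3$. The conflict graph of $K$ has maximum degree at most $t\beta$. If it is $K_{t\beta+1}$, then $K$ has $t\beta+1$ points, an odd number. By (3) its total weight is at most $\beta$, so we can round it by choosing at most one piece.

Otherwise Brooks' theorem partitions $K$ into $t\beta$ matchings, so the constant weighting $1/t$ is roundable. Let $a=\min_{P\in K}y_P\le1/t$. If $a=1/t$, then $y$ is this constant weighting on $K$. If $a<1/t$, then on $K$ the weighting $y$ is a convex combination of the constant $1/t$ and
$$y'=\frac{y-a}{1-ta}.$$
The weighting $y'$ has total weight at most 1 at each point, and vanishes on some piece. After that piece is deleted, the rest of $K$ can be peeled completely, because $K$ is connected and each point lies in $t$ pieces. Hence $y'$ is roundable too. ∎

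## 6. Proof of Theorem 2(a)

Fix a small $\varepsilon>0$, and let $\mathcal C$ be a $CS(v,k)$ on $V$ with $v$ large. We split its cycles into pieces, choose a matching of pieces in a nearly independent way, and assemble cycles using (C).

### Step 1. Splitting cycles into pieces

Put $\delta_0=1$. Given $\delta_i$, let $\Gamma_i$ join two vertices if they lie together in more than $\delta_iv$ cycles. Its maximum degree is at most $k/\delta_i$. So each vertex lies in at most $D_i$ cyclically ordered sets of size at most $k$ that are connected in $\Gamma_i$, where $D_i$ depends only on $k$ and $\delta_i$. Put $\gamma_i=\varepsilon/(kD_i)$, and choose $\delta_{i+1}<\delta_i$ sufficiently small in terms of $k,\varepsilon,\gamma_i$.

For a given cycle $C$, the graph $\Gamma_i[V(C)]$ changes fewer than $k^2$ times as $i$ grows. So for some $i\le k^2/\varepsilon$, the graphs $\Gamma_i$ and $\Gamma_{i+1}$ agree on $V(C)$ for all but $\varepsilon|\mathcal C|$ cycles. Discard the exceptions, and write $\gamma=\gamma_i$ and $\delta=\delta_{i+1}$.

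Split each remaining $V(C)$ into the components of $\Gamma_i[V(C)]$. Discard every cycle that has one of its own edges inside a component. There are $O(v)$ possible such edges, so this discards $O(v)$ cycles. Each component is now independent in its cycle, and so has at most $t$ vertices. Turn it into a piece as follows.

- If it has $t$ vertices, then $k=2t$ and it consists of alternate vertices of $C$. Give it an edge $ab$ for each path $aub$ of $C$ with $a,b$ in the component. This forms a $t$-cycle, or a digon if $t=2$.
- Otherwise, join each of its vertices to $*$ by a double edge.

Identify equal pieces arising from different cycles. Repeatedly discard all cycles containing a piece that occurs fewer than $\gamma v$ times. This loses at most $\varepsilon v^2/k$ cycles.

Call the surviving pieces *real*. From now on "cycle" means a surviving cycle, and $P\in C$ means that $P$ is a piece of $C$. Let $d_P$ be the number of cycles containing $P$, and let $|P|$ be its number of points. Then $d_P\ge\gamma v$, and two distinct pieces occur together in at most $\delta v$ cycles. Putting $x_P=2d_P/v$, we have
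$$\sum_{P\text{ real}}|P|x_P\ge(1-4\varepsilon)v.$$

The weight at each point is at most 1. At each point $u$, add a *dummy* piece, a double edge $u*$, weighted so that $c_x(\{u\})=1$.

We claim that $x$ is balanced. For each vertex $u$, the pairs of neighbours of $u$ in the cycles through $u$ are disjoint. So at most $(|S|-1)/2$ of these pairs lie inside a given odd set $S$. Let $e_P(S)$ be the number of edges of $P$ inside $S$. Summing over $u$ gives $\sum_Pd_Pe_P(S)\le v(|S|-1)/2$. Hence
$$c_x(S)=|S|-\sum_Px_Pe_P(S)\ge1.$$

Choose $\theta>0$ small in terms of $k,\varepsilon,\gamma$, with $1/\theta$ an integer, and put $L=t/\theta^2$. We may assume that $\delta$ is small in terms of $\theta$. Constants in $O(\cdot)$ now depend only on $k,\varepsilon,\gamma$. Those in $O_\theta(\cdot)$ may also depend on $\theta$.

### Step 2. A potential function

Consider vectors $z$ indexed by the pieces, with entries in $[0,\beta]$. For real $P$ define
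$$\lambda_P(z)=\frac1{d_P}\sum_{C\ni P}\ \prod_{Q\in C,\ Q\ne P}\frac{z_Q}{x_Q},$$
and put
$$\Psi(z)=\sum_{P\text{ real}}\Big(|P|z_P-\frac{(\lambda_P(z)-1)^2}{\varepsilon}\Big).$$
Since $\lambda_P(x)=1$, we have $\Psi(x)\ge(1-4\varepsilon)v$. We need three properties of $\Psi$.

**(P1)** *All first partial derivatives of $\Psi$ are $O(1)$. The squared Frobenius norm of its Hessian is $O(\delta v)$.*

For $P\ne Q$, let $vw_{PQ}$ be the number of cycles containing both, and put $w_{PP}=0$. The matrix $w$ has entries at most $\delta$ and row sums at most $k$. Since $x_P\ge2\gamma$ for real $P$,
$$\lambda_P=O(1),\qquad \partial_Q\lambda_P=O(w_{PQ}),\qquad\sum_P|\partial_Q\partial_R\lambda_P|=O(w_{QR}).$$
This gives the first assertion. It also gives $\partial_Q\partial_R\Psi=O(w_{QR}+\sum_Pw_{PQ}w_{PR})$. So the Hessian has $O(v)$ rows, entries $O(\delta)$, and absolute row sums $O(1)$.

**(P2)** *Suppose each coordinate of a random vector $Z$ is determined by a subset of a family of independent random variables. Suppose each subset meets at most $D\ge1$ of the others. Then $|\mathbb E\Psi(Z)-\Psi(\mathbb EZ)|=O(D\delta v)$.*

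Call two pieces *related* if they are equal or their subsets meet. Expand $\lambda_P$ and $\lambda_P^2$ as averages of bounded monomials. The expectation of a monomial factorises unless two of its factors are related.

Only $O(D\delta v^2)$ cycles contain two distinct related pieces, and each affects the total error by $O(1/v)$. Also, given $C\ni P$, only an $O(D\delta)$ fraction of the cycles $C'\ni P$ have a piece in $C'-P$ related to a piece in $C-P$. Summing over $P$ proves (P2).

**(P3)** *For every matching $M$ of pieces,*
$$k\nu(\mathcal C)\ge(1-\varepsilon)\big(\Psi(\beta\mathbf 1_M)/\beta-k^3\varepsilon v\big).$$

Drop the dummies from $M$, put $z=\beta\mathbf 1_M$, and define
$$f(C)=\frac{2}{\beta v}\prod_{P\in C}\frac{z_P}{x_P}.$$
Regard the cycles of positive weight as hyperedges on the vertex set $M$. The total weight at $P\in M$ is $\lambda_P(z)$, and the total weight at any pair is $O(\delta)$. Also $k\sum_C f(C)=\sum_{P\in M}|P|\lambda_P$.

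Removing weight at most $\sum_{P\in M}\max(\lambda_P-1,0)$ gives a fractional matching $f'$ with
$$k\sum_C f'(C)\ge\sum_{P\in M}\big(|P|-k|\lambda_P-1|\big)\ge\Psi(z)/\beta-k^3\varepsilon v.$$
Here we used $k|a|\le a^2/(\beta\varepsilon)+k^2\beta\varepsilon/4$. Disjoint hyperedges correspond to vertex-disjoint cycles, so (C) proves (P3).

It now suffices to find a matching $M$ with $\Psi(\beta\mathbf 1_M)\ge(1-6\varepsilon)v$.

### Step 3. An extremal choice

A *state* consists of the following data.

- A partition $\mathcal S$ of $V$ into *clusters* of size at most $L$. A piece is *inner* if all its vertices lie in one cluster, and *outer* otherwise.
- Weights $y\ge0$ on the outer pieces, with $c_y(S)=1$ for each cluster $S$. We also require $c_y(U)\ge1$ whenever $U$ is a union of an odd number of clusters and $|U|\le L$.
- For each cluster $S$, and each $\xi$ that is either a piece crossing $S$ or $\varnothing$, a probability distribution $\pi_{S,\xi}$ on the matchings of inner pieces of $S$ that do not conflict with $\xi$.

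A state determines a vector $z$ as follows. Put $z_P=y_P$ for outer $P$. For a cluster $S$, let $\xi_S$ equal each crossing piece $P$ with probability $y_P/\beta$, and equal $\varnothing$ otherwise. For an inner piece $Q$ of $S$, let $z_Q/\beta$ be the probability that $Q$ belongs to a matching drawn from $\pi_{S,\xi_S}$.

By compactness, there is a state maximising
$$\Psi(z)+\varepsilon\big(\|y\|_2^2-|\mathcal S|\big).$$
Singleton clusters with $y=x$ form a state, and every state has $\|y\|_2^2\le|\mathcal S|$. So the maximiser satisfies
$$\Psi(z)\ge\Psi(x)-\varepsilon v\ge(1-5\varepsilon)v.\tag{4}$$

**Claim 1.** *If $U$ is a union of an odd number $j\ge3$ of clusters and $|U|\le L$, then $c_y(U)>1$.*

Suppose $c_y(U)=1$. Contract each cluster of $U$ to a point, and contract everything else, including $*$, to one more point. The outer pieces meeting $U$ then have a balanced weighting. Round it by Lemma 7.

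In each cluster $S\subseteq U$, add a matching drawn from $\pi_{S,\xi}$, where $\xi$ is the chosen piece crossing $S$, or $\varnothing$. Condition on the chosen piece crossing $U$, or its absence, to define distributions $\pi_{U,\xi}$. For events of probability zero use the empty matching.

We can now merge $U$ into one cluster without changing $z$. Each piece that becomes inner meets at least two of the $j$ clusters, so $\|y\|_2^2$ falls by at most $j/2$. But $|\mathcal S|$ falls by $j-1>j/2$, contradicting maximality.

**Claim 2.** *After deleting $O_\theta(\delta v)$ pieces from the support of $y$, the vectors $(c_P(S))_{S\in\mathcal S}$ are linearly independent.*

Let $N$ be the space of vectors $h$ on the support of $y$ with $\sum_Ph_Pc_P(S)=0$ for every cluster $S$. By Claim 1, replacing $y$ by $y+h$ gives a state for every small $h\in N$.

This replaces $z$ by $z+Jh$, where $J$ is a matrix with entries in $[-1,1]$ and $O_\theta(1)$ nonzero entries in each row and column. Its operator norm is therefore $O_\theta(1)$. By maximality,
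$$h^{\mathsf T}J^{\mathsf T}\,\nabla^2\Psi(z)\,Jh\le-2\varepsilon\|h\|_2^2\qquad\text{for all }h\in N.$$
So $J^{\mathsf T}\nabla^2\Psi(z)J$ has at least $\dim N$ eigenvalues that are at most $-2\varepsilon$. By (P1), $4\varepsilon^2\dim N=O_\theta(\delta v)$. Keep a basis of the vectors and delete the other $\dim N$ pieces.

### Step 4. Rounding with bounded dependence

Consider the support of $y$, regarding clusters as points. The *degree* of a cluster is the number of remaining pieces that meet it. We *delete* some pieces permanently, and *peel* others for later reinsertion.

1. Delete the pieces from Claim 2. From now on any $m$ remaining pieces meet at least $m$ clusters. In particular at most $v$ pieces remain.

2. Delete all pieces meeting clusters of size greater than $1/\theta$. There are at most $\theta v$ such clusters, so these pieces have total weight at most $\theta v$.

3. Peel in rounds. In each round, remove a heaviest piece at every cluster of degree between 1 and $\beta$. Stop just before a round that would remove at most $\theta v$ pieces. This takes at most $1/\theta$ rounds, and leaves at most $t\theta v$ clusters of degree between 1 and $\beta$.

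4. By item 1, the clusters of positive degree have average degree at most $t$. So the total excess of degrees over $t$ is at most $t^2\theta v$. Delete at most this many pieces to make every degree at most $t$.

5. Call a component of the conflict graph *large* if it has at least $1/\theta$ pieces. In each large component, delete a maximal set of pieces at pairwise distance greater than $2/\theta$. The balls of radius $1/\theta$ around these pieces are disjoint and each contains at least $1/\theta$ pieces. So at most $\theta v$ pieces are deleted.

6. Once a piece has gone, each of its clusters has degree at most $\beta$ and empties within $\beta$ rounds. Hence $2\beta/\theta$ further rounds peel the large components completely.

The deleted pieces have total weight $O(\theta v)$.

Each remaining component meets at most $t/\theta$ clusters, whose total size is at most $L$. Add dummy pieces at these clusters to restore the equations $c_y(S)=1$. By subadditivity, no union of these clusters has a smaller value of $c_y$ than it had in the state. The resulting weighting is therefore balanced.

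Round these components independently by Lemma 7, and drop the added dummies. Then reinsert the peeled pieces, taking the rounds in reverse order. Each round can be processed in $O_\theta(1)$ batches of pairwise non-conflicting pieces. Every undeleted outer piece $P$ is now chosen with probability $y_P/\beta$, and each cluster meets at most one chosen piece.

For each cluster $S$, let $\xi_S$ be the chosen piece at $S$ if there is one. Otherwise use fresh randomness to choose $\xi_S$ among $\varnothing$ and the deleted pieces crossing $S$. Do this so that overall $\Pr(\xi_S=P)=y_P/\beta$ for every piece $P$ crossing $S$, which is possible because their weights sum to at most 1. Add an inner matching drawn from $\pi_{S,\xi_S}$. Deleted pieces themselves are never added.

We obtain a random matching $M$ of the original pieces. Put $Z=\beta\mathbf 1_M$. Then $\mathbb EZ$ agrees with $z$ except on the deleted pieces, so $\|\mathbb EZ-z\|_1=O(\theta v)$.

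The cluster sizes, degrees, sizes of the rounded components and number of batches are all $O_\theta(1)$. So each coordinate of $Z$ is determined by independent choices made within bounded distance of its piece, and (P2) applies with $D=O_\theta(1)$. By (P1), (P2) and (4),
$$\mathbb E\Psi(Z)\ge\Psi(z)-O(\theta v)-O_\theta(\delta v)\ge(1-6\varepsilon)v.$$
Some outcome $M$ attains this bound, and (P3) gives
$$k\nu(\mathcal C)\ge(1-\varepsilon)\Big(\frac{1-6\varepsilon}{\beta}-k^3\varepsilon\Big)v.$$
Since $\varepsilon$ was arbitrary, Theorem 2(a) follows. ∎
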